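\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rips}{\mathrm{Rips}}
\newcommand{\rad}{\operatorname{Rad}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}

\title[The contractibility threshold of integer lattices]{The contractibility threshold of the Rips complexes of integer lattices is quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
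We determine the order of magnitude of the scale from which the Rips complexes of the lattice $\ZZ^n$ in the $d_1$ metric are contractible. We prove that they are contractible at all scales above $n^2/8+O(n^{13/7})$, and that there is a constant $c>0$ such that they are not contractible at any scale below $cn^2$. The second statement disproves the conjecture of Virk and Zaremsky that contractibility holds from scale $n$ on. An explicit counterexample is the Rips complex of $\ZZ^{171}$ at scale $180$. To prove non-contractibility we introduce rigid codes. These are finite $2$-groups of isometries of the lattice that act on a Rips complex with a disconnected fixed point set, which Smith theory forbids for a contractible complex.
\end{abstract}

\maketitle

%---------------------------------------------------------------------------
\section{Introduction}

Let $X$ be a metric space and $r\geq 0$. The (closed) \textbf{Rips complex} $\Rips(X,r)$ has as its simplices the non-empty finite subsets of $X$ of diameter at most $r$. We study it for the lattice $\ZZ^n$ with the Manhattan metric $d_1$, which is the word metric of the standard generators.

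By a theorem of Rips, a hyperbolic group has contractible Rips complexes at all large scales \cite[Proposition III.$\Gamma$.3.23]{BH}. Zaremsky \cite{Zar1} asked whether the same is true of $\ZZ^n$, and Virk \cite{Virk} proved that it is. Large scale contractibility has since been studied for other groups, see \cite{DZ,HZ,LS}. Virk's theorem allows us to define the \textbf{contractibility threshold} $r(n)$ as the least integer such that $\Rips(\ZZ^n,r)$ is contractible for all $r\geq r(n)$.

The bound in \cite{Virk}, obtained by local domination, is $r(n)\leq n^2(2n-1)$. Zaremsky \cite{Zar2} lowered it to $n^2+n-1$ using Bestvina--Brady Morse theory. The best general bound known to us is $r(n)\leq\max\{n,n(n-1)/2\}$, which Wang and Zhou \cite{WZ} proved using hyperconvex embeddings. All three arguments weigh the room provided by the Jung constant against the cost of passing from a point of $\RR^n$ to a lattice point.

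In the other direction, $\Rips(\ZZ^n,r)$ is not contractible for $r<n$, see \cite[Section 6]{Virk}. It was conjectured there and in \cite{Zar2} that $r(n)=n$. This was proved for $n\leq 3$ by Virk, and for $n\leq 5$ by Gupta, Sarkar, and Shukla \cite{GSS}.

\textbf{Main results.} We lower the leading term of the best upper bound by a factor of four, and we show that no further improvement by more than a constant factor is possible. In particular, the conjecture is false. There are absolute constants $c_1,c_2>0$ for which the following hold.
\begin{itemize}
\item Theorem \ref{Thm:Upper}: $\Rips(\ZZ^n,r)$ is contractible for all $n\geq 1$ and $r\geq n^2/8+c_2n^{13/7}$.
\item Theorem \ref{Thm:Explicit}: $\Rips(\ZZ^n,r)$ is not contractible if $180\leq r\leq n+9$. Thus the conjecture fails in every dimension $n\geq171$.
\item Theorem \ref{Thm:Lower}: $\Rips(\ZZ^n,r)$ is not contractible for any $n\geq 1$ and $0\leq r\leq c_1n^2$.
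\end{itemize}
Consequently,
$$
c_1n^2<r(n)\leq \left(\tfrac18+o(1)\right)n^2.
$$

\textbf{Main tools.} The lower bounds use the symmetries of a box with integer sides. We find a group of such symmetries for which every lattice point adjacent, in the Rips complex, to the whole orbit of a corner is itself a corner. We call this a rigid code. The fixed points coming from the corners are then cut off from those coming from the inside of the box, and Smith theory yields non-trivial homology. Our orbits are modifications of the Hadamard configurations, which are extremal for the Jung constant of $d_1$ \cite{Dol}. For a different use of symmetry, in the study of the Rips complexes of hypercubes, see \cite{GMW}.

The upper bound refines the comparison made in \cite{Virk,Zar2,WZ}. We show that if a simplex leaves little room around its center, then its convex hull is wide in many directions. Moving in these directions makes many coordinates integral at almost no cost, and only the remaining ones have to be rounded.

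The paper is organized as follows.
\begin{description}
\item[Section \ref{Sect:Prelim}] We fix notation and recall Smith's theorem.
\item[Section \ref{Sect:Rigid}] We define rigid codes, show that they obstruct contractibility (Theorem \ref{Thm:Rigid}), and construct their building blocks, the switches.
\item[Section \ref{Sect:Pinned}] We obtain rigid codes from measures that are determined by a part of their Fourier transform (Theorem \ref{Thm:Assemble}), and we construct such measures (Theorem \ref{Thm:Pinned}).
\item[Section \ref{Sect:Round}] We prove the two lemmas behind the upper bound.
\item[Section \ref{Sect:Main}] We deduce the main results.
\item[Section \ref{Sect:Conclusion}] We discuss what remains open.
\end{description}

%---------------------------------------------------------------------------
\section{Preliminaries}
\label{Sect:Prelim}

We write $d(x,y)=\sum_i|x_i-y_i|$ for the $d_1$ metric on $\RR^n$. The standard inner product is $\langle\cdot,\cdot\rangle$, its norm is $|\cdot|_2$, and $e_1,e_2,\ldots$ are the standard basis vectors. For a finite $\sigma\subset\RR^n$, let $\conv(\sigma)$ be its convex hull and $\rad(\sigma)=\min_{x\in\RR^n}\max_{y\in\sigma}d(x,y)$. A point attaining this minimum is a \textbf{center} of $\sigma$. The geometric realization of a complex $K$ is $|K|$.

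The number of non-zero entries of $z\in\FF^t$ is $\wt(z)$. Elements of $\FF$ are regarded as the integers $0$ and $1$ when they appear in a real-valued formula. Subsets of a finite set $V$ are identified with vectors of $\FF^V$.

For $G=\FF^q$, let $\widehat G$ be a second copy of $\FF^q$, whose elements serve as the characters $\chi(g)=(-1)^{\chi\cdot g}$. For $p\colon G\to\RR$ we have
$$
\widehat p(\chi)=\sum_{g\in G}p(g)\chi(g),\qquad p(g)=\frac1{|G|}\sum_{\chi\in\widehat G}\widehat p(\chi)\chi(g).
$$
Translating $p$ by $g$ multiplies $\widehat p(\chi)$ by $\chi(g)$. A \textbf{measure} on $G$ is a non-negative function, and $\delta_0$ is the unit mass at $0$.

A space is \textbf{acyclic} if it has the homology of a point with coefficients in $\FF$. Contractible spaces are acyclic. We use the following theorem of P.~A.~Smith, see \cite[Chapter III]{Bredon} or \cite[Section VII.10]{Brown}.

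\begin{theorem}[Smith]
\label{Thm:Smith}
If a finite $2$-group acts simplicially on a finite-dimensional acyclic simplicial complex $K$, then its fixed point set in $|K|$ is acyclic. In particular, this set is non-empty and connected.
\end{theorem}

The complexes $\Rips(\ZZ^n,r)$ are locally finite and finite-dimensional, and they depend only on $n$ and $\lfloor r\rfloor$.

%---------------------------------------------------------------------------
\section{Rigid codes and switches}
\label{Sect:Rigid}

A \textbf{weighted code} of length $n$ is a pair $(C,k)$, where $C$ is a linear subspace of $\FF^n$ and $k=(k_1,\ldots,k_n)$ is a vector of non-negative integers, the weights. Its \textbf{corners} are the points $ak=(a_1k_1,\ldots,a_nk_n)\in\ZZ^n$ for $a\in\FF^n$, that is, the vertices of the box $\prod_i[0,k_i]$. For $z\in\ZZ^n$ put
$$
\ecc(z)=\max_{c\in C}d(z,ck).
$$
The \textbf{diameter} of the code is $D=\ecc(0)$.

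\begin{definition}
A weighted code is \textbf{rigid} if $\ecc(z)\geq D$ for all $z\in\ZZ^n$, and equality can hold only if $z$ is a corner.
\end{definition}

\begin{theorem}
\label{Thm:Rigid}
Suppose there is a rigid code of length $n$ and diameter $D$ with some weight at least $2$. Then $\Rips(\ZZ^n,D)$ is not acyclic.
\end{theorem}

\begin{proof}
Let $(C,k)$ be the code and $K=\Rips(\ZZ^n,D)$. Let $a\in\FF^n$ act on $\ZZ^n$ by replacing $x_i$ with $k_i-x_i$ whenever $a_i=1$. This is an isometric action of an abelian $2$-group. It preserves the set of corners, and $a$ exchanges $0$ and $ak$. We show that the fixed point set of $C$ in $|K|$ is disconnected.

Suppose a $C$-invariant simplex $\sigma\in K$ contains a corner $ak$. The image of $\sigma$ under $a$ is a $C$-invariant simplex containing $0$, and hence containing $ck$ for all $c\in C$. Each of its vertices $z$ thus satisfies $\ecc(z)\leq D$, and is a corner by rigidity. Therefore all vertices of $\sigma$ are corners.

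Let $\varphi\colon|K|\to[0,1]$ be the sum of the barycentric coordinates at the corners. The smallest simplex containing a fixed point is $C$-invariant, so on the fixed point set the continuous function $\varphi$ takes no values other than $0$ and $1$.

The $C$-orbit of any lattice point $x$ of the box is a simplex, because $|k_i-2x_i|\leq k_i$ for all $i$. Its barycenter is a fixed point. For $x=0$ this gives a fixed point with $\varphi=1$. For $x=e_i$, where $k_i\geq2$, it gives one with $\varphi=0$. Theorem \ref{Thm:Smith} completes the proof.
\end{proof}

\begin{remark}
\label{Rem:Small}
For $k=(1,\ldots,1)$, every orbit of the full group $\FF^n$ has diameter at least $n$. Hence for $r<n$ there is no fixed point, and we recover the known fact that $\Rips(\ZZ^n,r)$ is not acyclic.
\end{remark}

\begin{remark}
\label{Rem:Product}
The product $(C\times C',(k,k'))$ of two rigid codes is rigid, since the functions $\ecc$ add. The lengths and the diameters add as well. We will use two rigid codes of length one: $(\{0\},0)$, of diameter $0$, and $(\FF,1)$, of diameter $1$.
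\end{remark}

A coordinate of weight $\Delta$ contains lattice points that are closer than $\Delta$ to both of its ends. This is the obstacle to rigidity. The following object is a substitute for such a coordinate in which there are no useful intermediate positions.

\begin{definition}
A \textbf{switch} of length $t$ and amplitude $\Delta\geq1$ consists of a subspace $H\subseteq\FF^t$ and a vector $v\in\FF^t$ such that the function $\eta(z)=\max_{h\in H}\wt(z+h)$ satisfies $\eta(v)=\eta(0)+\Delta$ and, for all $z\in\FF^t$,
$$
\eta(z)\geq\eta(0),\qquad \max\{\eta(z),\eta(z+v)\}\geq\eta(0)+\Delta.
$$
\end{definition}

We build switches by encoding a covering problem in the coset weights of a code. This device is familiar from the complexity theory of the covering radius \cite{McL}.

\begin{lemma}
\label{Lem:Graph}
Consider a bipartite graph with vertex set $V=I\sqcup U$ and edge set $E$, in which every subset of $I$ with at most $|I|/2$ elements can be matched into $U$. For $S\subseteq V$, let $N(S)$ be the least number of singletons and edges whose union contains $S$. Let $t$ be $|V|+|E|$ plus the number of vertices of odd degree. If $N(V)>|U|$, then there is a switch of length $t$ and amplitude $N(V)-|U|$ with $\eta(0)=t-N(V)$.
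\end{lemma}

\begin{proof}
List all singletons, all edges, and a second copy of the singleton of each vertex of odd degree. These $t$ vectors of $\FF^V$ sum to $V$. Let $\partial\colon\FF^t\to\FF^V$ be the linear surjection having them as columns.

The least weight of a vector in $\partial^{-1}(S)$ is $N(S)$. Indeed, sets that sum to $S$ cover $S$. Conversely, by deleting elements from the members of a cover of $S$ we obtain a partition of $S$ into singletons and edges.

Put $H=\ker\partial$ and choose $v$ with $\partial v=I$. The all-ones vector $\one$ satisfies $\partial\one=V$ and $\wt(z)=t-\wt(\one+z)$, so
$$
\eta(z)=t-N(V+\partial z).
$$
As $N$ is monotone, $\eta(z)\geq t-N(V)=\eta(0)$. As $U$ contains no edge, $\eta(v)=t-N(U)=t-|U|$. Finally, for any $S$, one of the sets $S$ and $S+I$ has at most $|I|/2$ elements in $I$. Match these into $U$. The edges of the matching and the unmatched vertices of $U$ form a cover of that set with $|U|$ members. Thus $\max\{\eta(z),\eta(z+v)\}\geq t-|U|$.
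\end{proof}

\begin{lemma}
\label{Lem:Switch}
\begin{enumerate}
\item There is a switch of amplitude $3$ and length $19$ with $\eta(0)=14$.
\item For every integer $\Delta\geq1$ there is a switch of amplitude $\Delta$ and length at most $54\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the complete bipartite graph with $|I|=5$ and $|U|=2$. Here $N(V)=5$ and $t=7+10+2$.

(2) We use Pinsker's concentrators \cite{Pinsker} and recall the usual proof of their existence. Let $|I|=4\Delta$ and $|U|=3\Delta$. Join each vertex of $I$ to $10$ independent uniformly random vertices of $U$, ignoring repetitions. By Hall's theorem, the probability that some subset of $I$ of size at most $2\Delta$ cannot be matched is at most
$$
\sum_{j=1}^{2\Delta}\binom{4\Delta}{j}\binom{3\Delta}{j}\Big(\frac{j}{3\Delta}\Big)^{10j}
\leq\sum_{j\geq1}\Big(\frac{4\mathrm e^2}{3}\Big(\frac23\Big)^{8}\Big)^{j}<\sum_{j\geq 1}0.4^{\,j}<1.
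$$
Fix a graph in which all such subsets can be matched. It has $N(V)\geq|I|=|U|+\Delta$. Delete the vertices of $I$ one at a time. Each deletion preserves the hypothesis on matchings in Lemma \ref{Lem:Graph} and lowers $N(V)$ by at most one, and in the end $N(V)=|U|$. So at some stage $N(V)=|U|+\Delta$. The corresponding switch has length at most $2|V|+|E|\leq14\Delta+40\Delta$.
\end{proof}

%---------------------------------------------------------------------------
\section{Pinned measures}
\label{Sect:Pinned}

Our rigid codes will have one weighted coordinate for each character of a group $G=\FF^q$, except that the characters in a set $Z$ are represented by switches. The next definition says when there are enough switches.

\begin{definition}
Let $p$ be a measure on $G$ with $\min p=0$ and $\widehat p\geq0$, and let $0\in Z\subseteq\widehat G$. We say that $p$ is \textbf{pinned} by $Z$ if every measure $p'$ satisfying $|\widehat{p'}|\leq\widehat p$ on $\widehat G$ and $|\widehat{p'}|=\widehat p$ on $Z$ is a translate of $p$.
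\end{definition}

\begin{theorem}
\label{Thm:Assemble}
Let $p$ be pinned by $Z$, and suppose $f=\widehat p$ takes integer values. Let $Z^*=\{\chi\in Z\mid\chi\neq0,\ f(\chi)>0\}$. For each $\chi\in Z^*$ choose a switch $(H_\chi,v_\chi)$ of amplitude $f(\chi)$, with length $t_\chi$ and function $\eta_\chi$. Then there is a rigid code of length and diameter
$$
n=|G|-|Z|+\sum_{\chi\in Z^*}t_\chi,\qquad D=\frac{|G|\,p(0)}2+\sum_{\chi\in Z^*}\eta_\chi(0),
$$
whose weights include the numbers $f(\chi)$ for $\chi\notin Z$.
\end{theorem}

\begin{proof}
Take one coordinate of weight $f(\chi)$ for each $\chi\notin Z$, and a block of $t_\chi$ coordinates of weight $1$ for each $\chi\in Z^*$. Let $C$ consist of the vectors
$$
\Big((\chi\cdot g)_{\chi\notin Z},\ \big(h_\chi+(\chi\cdot g)v_\chi\big)_{\chi\in Z^*}\Big),\qquad g\in G,\ h_\chi\in H_\chi.
$$
Let $z$ be a lattice point of the box, and write $z_\chi$ for its coordinate or block indexed by $\chi$. Define $u\colon\widehat G\to\RR$ as follows.
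\begin{itemize}
\item For $\chi\notin Z$ put $u(\chi)=f(\chi)-2z_\chi$. This coordinate contributes exactly $(f(\chi)-u(\chi)\chi(g))/2$ to $d(z,ck)$, where $c$ is the vector displayed above.
\item For $\chi\in Z^*$ put $u(\chi)=f(\chi)$ if $\eta_\chi(z_\chi+v_\chi)\geq\eta_\chi(0)+f(\chi)$, and $u(\chi)=-f(\chi)$ otherwise. By the definition of a switch, the contribution of this block, maximized over $h_\chi$, is
$$
\eta_\chi\big(z_\chi+(\chi\cdot g)v_\chi\big)\geq\eta_\chi(0)+\frac{f(\chi)-u(\chi)\chi(g)}2 .
$$
\item For $\chi\in Z\setminus Z^*$ put $u(\chi)=f(\chi)$. Then $f(\chi)-u(\chi)\chi(g)=0$ for all $g$.
\end{itemize}
Thus $|u|\leq f$, with equality on $Z$. Let $p'\colon G\to\RR$ be the function with $\widehat{p'}=u$. Summing the contributions by Fourier inversion and maximizing over $g$, we get
\begin{equation}
\label{Eq:Ecc}
\ecc(z)\geq D-\frac{|G|}2\min p'.
\end{equation}
For $z=0$ we have $p'=p$ and all the estimates are equalities, so the diameter is $D$.

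Now suppose $\ecc(z)\leq D$. By \eqref{Eq:Ecc}, $p'$ is a measure, and so it is a translate of $p$. Hence $\min p'=0$, which gives $\ecc(z)=D$, and $|u|=f$, which means that $z$ is a corner. Finally, if a lattice point lies outside the box, then moving it to the nearest point of the box strictly decreases its distance to every corner. Such a point therefore has $\ecc>D$.
\end{proof}

\begin{remark}
\label{Rem:Delta}
For $q\geq1$, a positive multiple $\Lambda\delta_0$ is pinned by the set consisting of $0$ and a basis of $\widehat G$. Indeed, if a measure $p'$ satisfies $|\widehat{p'}(\chi)|=\widehat{p'}(0)$, then $\chi$ is constant on its support. Taking $\Lambda$ of order $2^q/q$ already produces rigid codes of length $n$ and diameter of order $n^2/\log n$.
\end{remark}

To remove the logarithm we need $\sum_{\chi\in Z}\widehat p(\chi)$ to stay within a constant multiple of $p(0)$ as $G$ grows. Characters with $\widehat p(\chi)=0$ can be put into $Z$ at no cost. We exploit this in a self-similar construction, in which each level costs a fixed fraction of the previous one.

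\begin{theorem}
\label{Thm:Pinned}
Let $\Gamma=\FF^{101}$. For each $\ell\geq1$ there is a measure $p_\ell$ on $\Gamma^\ell$, pinned by a set $Z_\ell$, such that $p_\ell(0)=1$, the function $99^\ell\,\widehat{p_\ell}$ takes integer values, and
$$
\sum_{\chi\in Z_\ell}\widehat{p_\ell}(\chi)\leq4|\Gamma|^2.
$$
\end{theorem}

\begin{proof}
\textbf{The measures.} Write elements of $\Gamma$ as $(x,b)$ with $x\in\FF^{100}$ and $b\in\FF$. Write characters as $(A,\beta)$ with $A\subseteq\Omega=\{1,\ldots,100\}$ and $\beta\in\FF$. Let $\one\in\FF^{100}$ be the all-ones vector and put $\theta=4/99$. Define two measures on $\Gamma$:
\begin{itemize}
\item $\tau$ has mass $1/198$ at each $(x,b)$ with $x\in\{e_1,\ldots,e_{100},\one\}$ and $b\in\FF$;
\item $\rho$ has mass $1/99$ at each $(x,1)$ with $x\in\{0,e_1,e_2,e_1+e_2\}$.
\end{itemize}
Their transforms are
$$
\widehat\tau(A,0)=\frac{100-2|A|+(-1)^{|A|}}{99},\qquad\widehat\tau(A,1)=0,
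$$
$$
\widehat\rho(A,\beta)=\begin{cases}(-1)^\beta\theta&\text{if }1,2\notin A,\\0&\text{otherwise.}\end{cases}
$$
Thus $\widehat\tau(A,0)=-1$ for $|A|\geq99$, while $\widehat\tau(A,0)\geq-1+\theta$ for $|A|\leq98$, with equality for $|A|=98$. (The bound $\widehat\tau\geq-1$ is a form of the odd cycle inequality for cuts, see \cite{BM}.) On $\Gamma^\ell=\Gamma\times\Gamma^{\ell-1}$ define
$$
w_1=\tau,\qquad w_\ell=\tau\otimes\delta_0+\rho\otimes w_{\ell-1},\qquad p_\ell=\delta_0+w_\ell,\qquad F_\ell=\widehat{p_\ell}.
$$
We refer to the factors $\Gamma$ as blocks. By induction, $w_\ell$ has total mass at most $101/95$. Hence $F_\ell\leq3$, and $\rho\otimes w_{\ell-1}$ has total mass less than $1/20$. The first block is non-zero on the support of $w_\ell$, so $p_\ell(0)=1$. On the support of $p_\ell$ the first block lies in $X\times\FF$, where
$$
X=\{0,\ e_1,\ldots,e_{100},\ e_1+e_2,\ \one\}.
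$$
In particular, $\min p_\ell=0$. For $\ell\geq2$ we have
\begin{equation}
\label{Eq:Rec}
\widehat{w_\ell}(\gamma,\chi)=\widehat\tau(\gamma)+\widehat\rho(\gamma)\,\widehat{w_{\ell-1}}(\chi),
\end{equation}
which shows that $99^\ell F_\ell$ is integral. It also shows inductively that $\widehat{w_\ell}\geq-1$, that is, $F_\ell\geq0$. This is clear if $\widehat\rho(\gamma)=0$. If $\widehat\rho(\gamma)=\theta$, then $\widehat\tau(\gamma)\geq-1+\theta$ and the last term is at least $-\theta$. If $\widehat\rho(\gamma)=-\theta$, then $\widehat\tau(\gamma)=0$ and the last term is at least $-1/20$.

\textbf{The sets $Z_\ell$.} Consider the characters
$$
\zeta_0=(\Omega,0),\qquad\zeta_i=(\Omega\setminus\{i\},0)\quad(i\in\Omega),\qquad\alpha=(\Omega\setminus\{1,2\},0).
$$
By \eqref{Eq:Rec}, for $\ell\geq2$, $0\leq i\leq 100$, and all characters $\chi$ of $\Gamma^{\ell-1}$,
\begin{equation}
\label{Eq:Self}
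F_\ell(\zeta_i,\chi)=0,\qquad F_\ell(\alpha,\chi)=\theta F_{\ell-1}(\chi).
\end{equation}
Let $Z_1=\widehat\Gamma$. For $\ell\geq2$, let $Z_\ell$ consist of all characters depending only on the first two blocks, all characters $(\zeta_i,\chi)$, and the characters $(\alpha,\chi)$ with $\chi\in Z_{\ell-1}$. The sums $S_\ell=\sum_{Z_\ell}F_\ell$ satisfy $S_1\leq3|\Gamma|$ and $S_\ell\leq3|\Gamma|^2+\theta S_{\ell-1}$, so $S_\ell\leq4|\Gamma|^2$.

\textbf{Reduction to a claim.} Call the sets $\{y\}\times\Gamma^{\ell-1}$, for $y\in\Gamma$, slices. We \textbf{claim} that if $p'$ is a measure on $\Gamma^\ell$ with $|\widehat{p'}|=F_\ell$ on $Z_\ell$, then exactly one slice has mass at least $1$, and the restriction of $p'$ to this slice is a unit point mass.

The claim implies that $p_\ell$ is pinned. Indeed, after a translation it gives $p'(0)=1=p_\ell(0)$, that is, $\sum_\chi\widehat{p'}(\chi)=\sum_\chi F_\ell(\chi)$. If moreover $|\widehat{p'}|\leq F_\ell$ everywhere, this forces $p'=p_\ell$. We prove the claim by induction on $\ell$, in three steps.

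\textbf{Step 1: signs.} Call the coordinates of the first $\min\{\ell,2\}$ blocks the leading bits, and denote the first block by $(x,b)$. The measures $p'$ and $p_\ell$ have the same total mass $\lambda=F_\ell(0)>2$. Translate $p'$ so that $\widehat{p'}(\chi)\geq0$ for each character $\chi$ given by a single leading bit. Then $\widehat{p'}(\chi)=F_\ell(\chi)$ for these characters, so the set on which a given leading bit equals $1$ has the same mass under $p'$ and $p_\ell$. This mass is less than $101/198+1/20<3/5$ for the bit $b$, and less than $2/99+1/20<1/10$ for every other leading bit.

If $\chi$ involves at most four bits, all of them leading, then the set $\{\chi=-1\}$ has $p'$-mass less than $9/10$. Thus $\widehat{p'}(\chi)>\lambda-9/5>0$, and so $\widehat{p'}(\chi)=F_\ell(\chi)$. It follows that every real polynomial of degree at most four in the leading bits has the same integral under $p'$ and $p_\ell$.

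\textbf{Step 2: the support.} For distinct $i,j,k\in\Omega$ with $\{i,j\}\neq\{1,2\}$, the non-negative function $x_ix_j(1-x_k)$ vanishes on $X$. By Step 1 it vanishes on the support of $p'$. The common zero set of these functions is $X$, so $x\in X$ on the support of $p'$. On $X\times\FF$, the indicator function of $0$ agrees with the cubic polynomial
$$
(1-b)\Big(1-\sum_{i\in\Omega}x_i+x_1x_2+98x_3x_4\Big).
$$
Apply Step 1 to this polynomial and, if $\ell\geq2$, to its products with the bits of the second block. We find that the measure $\nu=p'(0,\cdot)$ has total mass $1$ and, if $\ell\geq2$, that the second block is zero on its support. Every slice over a point $y\neq 0$ has mass less than $3/5$, because some leading bit equals $1$ on it. This proves the claim for $\ell=1$. For $\ell\geq2$ it remains to show that $\nu$ is a point mass.

\textbf{Step 3: passing to the next level.} Consider the following real linear combination of characters of $\Gamma$:
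$$
\psi=\alpha-\zeta_0-\zeta_1-\zeta_2+\frac\theta2\sum_{i=0}^{100}\zeta_i .
$$
As functions, $\zeta_i=(1-2x_i)\zeta_0$ for $i\in\Omega$ and $\alpha=(1-2x_1)(1-2x_2)\zeta_0$. Hence
$$
\psi(x,b)=(-1)^{\wt(x)}\big(4x_1x_2+\theta(1-\wt(x))\big).
$$
The values of $\psi$ at $x=0,\ e_i,\ e_1+e_2,\ \one$ are $\theta,\ 0,\ 4-\theta,\ 0$, respectively. By Step 2, the function
$$
\nu'(g)=\frac1\theta\sum_{y\in\Gamma}\psi(y)\,p'(y,g)
$$
is therefore a measure on $\Gamma^{\ell-1}$ with $\nu'\geq\nu$. By \eqref{Eq:Self} all the coefficients $\widehat{p'}(\zeta_i,\chi)$ vanish, so $\widehat{\nu'}(\chi)=\widehat{p'}(\alpha,\chi)/\theta$. By \eqref{Eq:Self} again, $|\widehat{\nu'}|=F_{\ell-1}$ on $Z_{\ell-1}$, and the inductive hypothesis applies to $\nu'$. The slice of $\Gamma^{\ell-1}$ over $0$ carries $\nu$, so it has $\nu'$-mass at least $1$. The restriction of $\nu'$ to it is thus a unit point mass, and hence so is $\nu$.
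\end{proof}

%---------------------------------------------------------------------------
\section{Rounding centers}
\label{Sect:Round}

We now prepare the upper bound. Fix $n\geq2$ and $r>0$, and choose a center $x_\sigma$ for each simplex $\sigma$ of $K=\Rips(\ZZ^n,r)$. The first lemma reduces contractibility to a rounding problem. It allows the lattice point to be far from the point being rounded.

\begin{lemma}
\label{Lem:Criterion}
Let $r\geq2n$. Suppose that for every chain $\sigma_0\subset\dots\subset\sigma_k$ in $K$ and every $x\in\conv\{x_{\sigma_0},\ldots,x_{\sigma_k}\}$ there is $z\in\ZZ^n$ with $d(x,z)<r/2$ and $\sigma_0\cup\{z\}\in K$. Then $K$ is contractible.
\end{lemma}

\begin{proof}
By Whitehead's theorem, it is enough to show that the inclusion of each finite subcomplex $K'$ into $K$ is null-homotopic. Let $f\colon|K'|\to\RR^n$ send the barycenter of each $\sigma$ to $x_\sigma$ and be affine on the simplices of the barycentric subdivision. Define $\iota\colon\RR^n\to|K|$ by giving $\iota(x)$ the barycentric coordinate $\prod_i\max\{0,1-|x_i-z_i|\}$ at $z\in\ZZ^n$. This map is continuous, and it uses only vertices within distance $n\leq r/2$ of $x$. We show that the inclusion is homotopic to the null-homotopic map $\iota\circ f$.

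For $p\in|K'|$, let $\sigma(p)$ be the set of vertices at which the barycentric coordinate of $p$ is largest. It is the smallest member of the chain that carries $p$ in the barycentric subdivision. Also, $\sigma(p')\subseteq\sigma(p)$ for $p'$ near $p$. So the sets
$$
U_z=\{p\in|K'| : \sigma(p)\cup\{z\}\in K,\ d(f(p),z)<r/2\},\qquad z\in\ZZ^n,
$$
are open, and by assumption they cover $|K'|$. Take a subdivision $K''$ of $K'$ so fine that the closed star of each vertex $v$ lies in some $U_{z(v)}$. For each $v$ also choose $y(v)\in\sigma(v)$.

Let $v,v'$ be vertices, possibly equal, of a simplex of $K''$, and let $p$ be a point of this simplex. The points $y(v)$ and $y(v')$ are vertices of any simplex of $K'$ containing it. The points $z(v)$ and $z(v')$ are within $r/2$ of $f(p)$. Finally, $d(z(v),y(v'))\leq r$ since $v'\in U_{z(v)}$. Thus $y$ and $z$ define contiguous simplicial maps $K''\to K$. The same observations show that straight-line homotopies join $y$ to the inclusion and $z$ to $\iota\circ f$.
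\end{proof}

Let $s=r-\rad(\sigma)$ be the room left around the center of a simplex $\sigma$. Bohnenblust's bound on the Jung constant \cite{Bohn} says that $r/s\leq n+1$. The next lemma shows that $r/s$ is also, up to a small error, a lower bound for the number of coordinates that can be made integral using a small copy of $\conv(\sigma)$. Its last step is the standard count of tight constraints at a vertex of a polytope, in the spirit of Beck and Fiala \cite{BF}.

\begin{lemma}
\label{Lem:Round}
Let $r\geq n^2/8$, $\eps=n^{-1/7}$, $\sigma\in K$, and $s=r-\rad(\sigma)$. Then $s>0$, and for every $a\in\RR^n$ the set $a+\eps\conv(\sigma)$ contains a point with at least $r/s-36n^{6/7}$ integer coordinates.
\end{lemma}

\begin{proof}
\textbf{A stochastic matrix.} The point $x_\sigma$ minimizes the maximum of the affine functions $x\mapsto\langle h,y-x\rangle$, where $h\in\{\pm1\}^n$ and $y\in\sigma$. So $0$ is a convex combination of the gradients of those functions that attain the maximum at $x_\sigma$. By Carath\'eodory's theorem there are $m\leq n+1$ pairs $(h_j,y_j)$ and numbers $\mu_j>0$ with
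$$
\sum_j\mu_j=1,\qquad\sum_j\mu_jh_j=0,\qquad\langle h_j,y_j-x_\sigma\rangle=r-s.
$$
Put
$$
A_{jl}=r-\langle h_j,y_j-y_l\rangle=s+\langle h_j,y_l-x_\sigma\rangle.
$$
The first expression gives $A_{jl}\geq0$ and $A_{ll}=r$. The second gives $\sum_j\mu_jA_{jl}=s$. Hence $\mu_lr\leq s$ for each $l$, and so
\begin{equation}
\label{Eq:Mu}
s\geq r/m>0,\qquad\sum_j\mu_j^2\leq s/r.
\end{equation}
The matrix $P=(\mu_jA_{jl}/s)_{j,l}$ is non-negative, its columns sum to $1$, and its trace is $r/s$. It therefore preserves $W=\{v\in\RR^m\mid\sum_jv_j=0\}$, and its trace on $W$ is $r/s-1$. Writing $Yv=\sum_lv_ly_l$, we have
$$
(Pv)_j=\frac{\mu_j}s\langle h_j,Yv\rangle\qquad\text{for }v\in W.
$$

The matrix $Q$ with entries $(1-\eps)P_{jl}+\eps/m$ also has column sums $1$, and it agrees with $(1-\eps)P$ on $W$. Let $\pi$ be a probability vector with $Q\pi=\pi$. Then $\pi_j\geq\eps/m$ for all $j$. Equip $\RR^m$ with the inner product $(v,w)_\pi=\sum_jv_jw_j/\pi_j$. By the Cauchy--Schwarz inequality, $(Qv)_j^2\leq\pi_j\sum_lQ_{jl}v_l^2/\pi_l$. Dividing by $\pi_j$ and summing over $j$ gives $\|Qv\|_\pi\leq\|v\|_\pi$.

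\textbf{Many wide directions.} Put $\kappa=\eps^{3/2}n$. Choose a basis of $W$ that is orthonormal for $(\cdot,\cdot)_\pi$ and diagonalizes the quadratic form $|Yv|_2^2$. Let $E$ be the span of the basis vectors with $|Yv|_2\geq\kappa$, and let $\mathcal B$ be the set of the remaining basis vectors. Then $|Yv|_2\geq\kappa\|v\|_\pi$ on $E$. Computing the trace of $Q$ on $W$ in this basis, we get
\begin{equation}
\label{Eq:Trace}
(1-\eps)(r/s-1)\leq\dim E+\sum_{v\in\mathcal B}|(v,Pv)_\pi|.
\end{equation}
For $v\in W$ we have $(v,Pv)_\pi=\langle Tv,Yv\rangle/s$, where $Tv=\sum_j(v_j\mu_j/\pi_j)h_j$. Evaluating the Hilbert--Schmidt norm of $T$ in the orthonormal basis $(\sqrt{\pi_j}\,e_j)_j$ of $\RR^m$ and using \eqref{Eq:Mu} gives
$$
\sum_{v\in\mathcal B}|Tv|_2^2\leq n\sum_j\frac{\mu_j^2}{\pi_j}\leq\frac{nms}{\eps r}.
$$
By the Cauchy--Schwarz inequality and $s\geq r/m$, the sum in \eqref{Eq:Trace} is at most
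$$
\frac\kappa s\sqrt m\,\sqrt{\frac{nms}{\eps r}}\leq\frac{\kappa(n+1)^2}{r\sqrt\eps}\leq32\eps n.
$$
Since $r/s-1\leq n$, we conclude that $\dim E\geq r/s-1-33\eps n$.

\textbf{Integer coordinates.} Let $R$ be a closed unit cube with vertices in $\ZZ^n$ that contains $a'=a+\eps\sum_j\pi_jy_j$. The set
$$
\{v\in E : a'+Yv\in R,\ |v_j|\leq\eps\pi_j\text{ for all }j\}
$$
is a bounded polytope containing $0$. Let $v$ be one of its vertices. The numbers $\pi_j+v_j/\eps$ are non-negative and sum to $1$, so $a'+Yv\in a+\eps\conv(\sigma)$.

At least $\dim E$ of the defining inequalities are tight at $v$. As $a'$ and $a'+Yv$ lie in $R$, we have $\|v\|_\pi^2\leq|Yv|_2^2/\kappa^2\leq n/\kappa^2$. Each index with $|v_j|=\eps\pi_j$ contributes $\eps^2\pi_j\geq\eps^3/m$ to $\|v\|_\pi^2$. So there are at most $nm/(\kappa^2\eps^3)\leq2\eps^{-6}$ such indices. The other tight inequalities come from $R$, and they correspond to distinct integer coordinates of $a'+Yv$. Their number is at least
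$$
r/s-1-33\eps n-2\eps^{-6}\geq r/s-36n^{6/7}.\qedhere
$$
\end{proof}

%---------------------------------------------------------------------------
\section{The contractibility threshold of integer lattices}
\label{Sect:Main}

Subsection \ref{Sub:Upper} derives the upper bound from Section \ref{Sect:Round}. Subsection \ref{Sub:Lower} derives the lower bounds from Sections \ref{Sect:Rigid} and \ref{Sect:Pinned}.

\subsection{Contractibility at large scales}
\label{Sub:Upper}

\begin{theorem}
\label{Thm:Upper}
If $n\geq5^7$ and
$$
r\geq\frac{(n+36n^{6/7})^2}{8(1-n^{-1/7})},
$$
then $\Rips(\ZZ^n,r)$ is contractible. Consequently, there is a constant $c_2$ such that $\Rips(\ZZ^n,r)$ is contractible for all $n\geq1$ and $r\geq n^2/8+c_2n^{13/7}$.
\end{theorem}

\begin{proof}
We check the condition of Lemma \ref{Lem:Criterion}. Take a chain $\sigma_0\subset\dots\subset\sigma_k$ and a point $x\in\conv\{x_{\sigma_0},\ldots,x_{\sigma_k}\}$. Put $s=r-\rad(\sigma_k)$ and $\eps=n^{-1/7}\leq1/5$. For $y\in\sigma_0$ and each $i$ we have $d(x_{\sigma_i},y)\leq\rad(\sigma_i)\leq r-s$. Hence $d(x,y)\leq r-s$.

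Lemma \ref{Lem:Round}, applied to $\sigma_k$ and $a=(1-\eps)x$, provides $w\in\conv(\sigma_k)$ such that $x'=(1-\eps)x+\eps w$ has at least $r/s-36n^{6/7}$ integer coordinates. For $y\in\sigma_0$ we have $d(w,y)\leq r$, and so
$$
d(x',y)\leq r-(1-\eps)s.
$$
Let $z$ be a lattice point nearest to $x'$. By the inequality of arithmetic and geometric means,
$$
2(1-\eps)s+\frac rs\geq\sqrt{8(1-\eps)r}\geq n+36n^{6/7}.
$$
Therefore
$$
d(x',z)\leq\frac12\Big(n-\frac rs+36n^{6/7}\Big)\leq(1-\eps)s,
$$
and $\sigma_0\cup\{z\}$ is a simplex. Moreover, $d(x,z)\leq\eps\,d(x,w)+n/2\leq2\eps r+n/2<r/2$. This proves the first statement.

The bound in the first statement is $n^2/8+O(n^{13/7})$. The finitely many dimensions $n<5^7$ are covered by Virk's bound $r(n)\leq n^2(2n-1)$ \cite{Virk} once $c_2$ is large enough.
\end{proof}

\subsection{Non-contractibility up to quadratic scales}
\label{Sub:Lower}

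We begin with the explicit counterexample, which does not depend on Theorem \ref{Thm:Pinned}.

\begin{theorem}
\label{Thm:Explicit}
If $180\leq r\leq n+9$, then $\Rips(\ZZ^n,r)$ is not acyclic, and hence not contractible. This applies to $\Rips(\ZZ^{171},180)$, and to $\Rips(\ZZ^n,n)$ for all $n\geq180$.
\end{theorem}

\begin{proof}
Let $G=\FF^6$ and $p=3\delta_0$, so that $\widehat p$ is constantly $3$. By Remark \ref{Rem:Delta}, $p$ is pinned by a set consisting of $0$ and six other characters. Theorem \ref{Thm:Assemble} and Lemma \ref{Lem:Switch}(1) give a rigid code of length $57+6\cdot19=171$ and diameter $96+6\cdot14=180$, with $57$ weights equal to $3$. By Remark \ref{Rem:Product}, it extends to a rigid code of length $171+i+j$ and diameter $180+i$ for all integers $i,j\geq0$. Now apply Theorem \ref{Thm:Rigid}.
\end{proof}

\begin{theorem}
\label{Thm:Lower}
There is a constant $c_1>0$ such that for all $n\geq1$ and $0\leq r\leq c_1n^2$, the complex $\Rips(\ZZ^n,r)$ is not acyclic, and hence not contractible.
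\end{theorem}

\begin{proof}
Put $M=|\Gamma|=2^{101}$ and $B=217M^2$. For $\ell\geq1$ choose a multiple $\Lambda$ of $99^\ell$ with $M^\ell/2\leq\Lambda\leq M^\ell$. By Theorem \ref{Thm:Pinned}, the measure $\Lambda p_\ell$ is pinned by $Z_\ell$ and has an integral transform. Apply Theorem \ref{Thm:Assemble} to it, using the switches of Lemma \ref{Lem:Switch}(2). Their total length is at most $54\cdot4M^2\Lambda$, and $0\leq\eta_\chi(0)\leq t_\chi$. We obtain a rigid code whose length $n_\ell$ and diameter $D_\ell$ satisfy
\begin{equation}
\label{Eq:Sizes}
n_\ell\leq BM^\ell,\qquad \tfrac14M^{2\ell}\leq D_\ell\leq BM^{2\ell}.
\end{equation}
For $\ell=0$ we use the code $(\FF,1)$, with $n_0=D_0=1$. It also satisfies \eqref{Eq:Sizes}.

Set $B'=17B^2M^2$ and $c_1=1/B'^2$. We may assume that $r$ is an integer, and we have $n\geq B'\sqrt r$. If $r<180$, then $r<n$ and Remark \ref{Rem:Small} applies.

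Let $r\geq180$, and let $L$ be the largest index with $D_L\leq r$. Then $M^L\leq2\sqrt r$. Successive division with remainder by $D_L,D_{L-1},\ldots,D_0$ gives
$$
r-180=\sum_{\ell=0}^La_\ell D_\ell,\qquad 0\leq a_\ell<\frac{D_{\ell+1}}{D_\ell}\leq4BM^2,
$$
with integers $a_\ell$. Form the product of the code of length $171$ from the previous proof with $a_\ell$ copies of the $\ell$-th code for each $\ell$. By Remark \ref{Rem:Product} it is rigid and has diameter $r$. It has a weight equal to $3$, and its length is at most
$$
171+4B^2M^2\sum_{\ell=0}^LM^\ell\leq171+16B^2M^2\sqrt r\leq B'\sqrt r\leq n.
$$
Extend it to length $n$ with copies of $(\{0\},0)$ and apply Theorem \ref{Thm:Rigid}.
\end{proof}

%---------------------------------------------------------------------------
\section{Conclusion}
\label{Sect:Conclusion}

Our results give $r(n)=\Theta(n^2)$. Two natural questions remain.

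First, \textbf{does $r(n)/n^2$ converge, and to what?} We do not determine the constant. The value of $c_1$ in our proof is extremely small, and we made no attempt to optimize it. Because of its error term, Theorem \ref{Thm:Upper} improves on \cite{WZ} only for large $n$. We also do not know whether contractibility at one scale implies contractibility at all larger scales.

Second, \textbf{what is the least $n$ with $r(n)>n$?} By \cite{GSS} and Theorem \ref{Thm:Explicit}, it lies between $6$ and $171$. Shorter switches would lower the second number. Since Smith's theorem does not exhibit a cycle, it would also be interesting to describe a non-trivial homology class at a scale $r\geq n$ and to find its degree.

%---------------------------------------------------------------------------
\end{document}
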